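\documentclass{article}

\usepackage{amssymb,amsfonts,amsmath,geometry}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Infections on evolving lattices are weakest at intermediate speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the contact process on dynamical percolation, in which every edge of a graph is resampled at rate $v$ and is open with probability $p$. We prove that the critical infection rate is not a monotone function of the speed $v$. For every $p\in(0,1)$, on $\Z^d$ with $d$ large and on regular trees of large degree, there are infection rates at which the infection survives on slow networks and on fast networks, but dies out at intermediate speed. This follows from the first two terms of the critical value as the mean degree grows, which we determine for every $v>0$. The speed least favourable to the infection is asymptotically $\sqrt2$ times the recovery rate. The reason is that slow updating suppresses useful reinfections more effectively than it suppresses redundant transmissions.
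\end{abstract}

\section{Introduction}

Contacts between individuals come and go, and one of the first questions about an epidemic on a temporal network is whether faster turnover helps or hinders it. A natural setting for this question is the contact process on dynamical percolation~\cite{HPS}. The edges of a fixed graph are resampled independently at rate $v$, each time becoming open with probability $p$. Infected vertices recover at rate one and transmit at rate $\lambda$ along open edges. The law of the network at a fixed time does not depend on $v$, so the critical infection rate $\lambda_c(v,p)$ isolates the effect of speed.

This model was introduced by Linker and Remenik~\cite{LR}. They showed that $\lambda_c(v,p)/v$ is nonincreasing in $v$, and that as $v\to\infty$ the critical value tends to that of the classical contact process divided by $p$. On $\Z$ it diverges as $v\to0$. Hil\'ario, Ungaretti, Valesin and Vares~\cite{HUVV} proved that on $\Z^d$ this divergence occurs for subcritical $p$ and not for supercritical $p$. Deshayes and Marchand~\cite{DM} recently obtained survival for slightly subcritical $p$, and Seiler and Sturm~\cite{SS} treat more general environments.

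These works leave open whether $\lambda_c(v,p)$ itself is monotone in $v$. To our knowledge this has not been decided on any lattice or regular tree. The limits just described suggest that speed helps the infection. For a related model, a random regular graph evolving by edge switching, Schapira and Valesin~\cite{SV} proved that the critical value is indeed strictly decreasing in the speed. Jacob and M\"orters~\cite{JM} showed that updating can also harm an infection, but their mechanism needs vertices of unbounded degree. Non-monotone thresholds have been predicted for other models by nonrigorous moment closures~\cite{StO,BR}.

We answer the question in the negative for high-dimensional lattices and for regular trees of large degree. In terms of the mean degree $\mu$ of the open graph, the critical value is $1/\mu$ to first order. Results of this mean-field type are known for lattices~\cite{HL,Gr}, for static random trees~\cite{NNS} and for rapidly evolving random graphs~\cite{FMO}. The speed first appears in the term of order $\mu^{-2}$. We compute this term and find that it rises and then falls.

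The idea behind the extinction proof comes from~\cite{JM}. There an edge is inspected only when the infection tries to use it, and an update erases what was learnt. The network can then be replaced by mean-field rates with a short memory, and the memory is controlled by a score that decreases on average. This was developed into the wait-and-see process in~\cite{JLM}. To make the method exact to second order, we attach the score to a single chain of infections and keep track of the transmissions that are wasted. The matching survival proof is a block construction based on a branching process, in the tradition of~\cite{BDS,Pen}.

\section{Statement of the result}

Let $G$ be a connected simple graph with degrees at most $\Delta$, and let $p\in(0,1]$ and $v\ge0$. At time zero the edges are open independently with probability $p$. Each edge updates at rate $v$, and after an update it is open with probability $p$, independently of everything else. The case $v=0$ is static percolation.

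An infected vertex becomes healthy at rate one, and infects each healthy neighbour at rate $\lambda$ while the edge between them is open. The infection \emph{survives} if, started from some single vertex, it is present at all times with positive probability. This probability includes the randomness of the network, and it is nondecreasing in $\lambda$. Let $\lambda_c(v,p)$ be the infimum of the rates at which the infection survives. We write
$$\mu=\Delta p,\qquad g(v)=\frac{v}{(1+v)(2+v)},\qquad \sigma=p+(1-p)g(v).$$

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Let $G$ be $\Z^d$, with $\Delta=2d$, or the $\Delta$-regular tree. For every $\eta>0$ there is $\mu_0$, depending only on $\eta$, such that for $\mu\ge\mu_0$ and all $v\ge0$,
$$\lambda_c(v,p)\le\frac1\mu+\frac{\sigma+\eta}{\mu^2}.$$
\item[(b)] There is an absolute constant $C$ such that, for every $G$, all $v>0$ and $\mu\ge C(1+1/v)$,
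$$\lambda_c(v,p)\ge\frac1\mu+\frac{\sigma}{\mu^2}-\frac{C(1+1/v)}{\mu^3}.$$
\end{enumerate}
\end{theorem}

The function $g$ has its unique maximum at $\sqrt2$, where it equals $3-2\sqrt2>0.17$. It is less than $0.08$ for $v\le1/5$ and for $v\ge10$. Applying the theorem with $\eta=\varepsilon/25$ gives the following.

\begin{corollary}
For every $\varepsilon>0$ there is $\mu_1$ with the following property. Let $G$ be $\Z^d$ or a regular tree, suppose that $p\le1-\varepsilon$ and $\mu\ge\mu_1$, and let
$$\lambda=\frac1\mu+\frac{p+(1-p)/8}{\mu^2}.$$
Then the infection survives if $0\le v\le1/5$ or $v\ge10$, and dies out almost surely if $v=\sqrt2$. In particular, $v\mapsto\lambda_c(v,p)$ is not monotone on $(0,\infty)$.
\end{corollary}

\begin{remark}
{\rm The theorem also shows that, for $p\le1-\varepsilon$, the set of speeds with $\lambda_c(v,p)\ge\lambda_c(\sqrt2,p)$ shrinks to the point $\sqrt2$ as $\mu\to\infty$. Our method needs a large mean degree, and monotonicity in low dimensions, including $d=1$, remains open.}
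\end{remark}

\begin{remark}
{\rm For $p=1$ we obtain $\lambda_c=(2d)^{-1}+(2d)^{-2}+o(d^{-2})$ for the classical contact process on $\Z^d$. The classical bounds, see~\cite{HL,Gr}, place the second coefficient between one and two.}
\end{remark}

An edge that is open at some time is open $u$ time units later with probability
$$\gamma(u)=p+(1-p)e^{-vu}.$$
The speed enters the second-order term through the two integrals
$$a=\int_0^\infty e^{-u}(1-e^{-u})\gamma(u)\,du,\qquad b=\int_0^\infty e^{-2u}\gamma(u)\,du.$$
Both lie in $[0,1/2]$, and
\begin{equation}\label{ab}
b-a=(1-p)\Big(\frac2{2+v}-\frac1{1+v}\Big)=(1-p)g(v).
\end{equation}

\section{Comparison with the static model}

This section explains the formula informally. The proofs do not rely on it.

\subsection*{Mean-field predictions}
A newly infected vertex has $\Delta-1$ edges besides the one along which it was infected. Before recovering it sends on average $(\Delta-1)\lambda p$ transmissions along them. Setting this number equal to one predicts $\lambda_c\approx\mu^{-1}+p\mu^{-2}$, whatever the speed.

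\subsection*{Two corrections on the static network}
This count overlooks two effects of order $\lambda$. First, a transmission is wasted if its target is still infected from an earlier transmission by the same vertex. Second, a vertex can reinfect the neighbour that infected it, once that neighbour has recovered. On a static network each effect has size $\lambda/2$, and they cancel. On an infinitely fast network each has size $\lambda p/2$, and they cancel again.

\subsection*{Heuristic for the evolving network}
Both effects need a second transmission along an edge, at some time $u$ after the first. For a wasted transmission, both endpoints must stay infected in between, which has probability $e^{-2u}$. For a reinfection, one endpoint must stay infected and the other must recover, which has probability $e^{-u}(1-e^{-u})$. The effects therefore have sizes $\lambda b$ and $\lambda a$.

Waste occurs mostly at short delays, whereas reinfection has to wait for a recovery. Updating at moderate speed thus removes more of the gain than of the loss. The balance $(\Delta-1)\lambda p-\lambda(b-a)=1$, together with~\eqref{ab}, gives the expansion in Theorem~\ref{main}.

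\section{Graphical representation}

We construct the process from the following independent objects.
\begin{enumerate}
\item[(1)] For every edge $f$, the stationary Markov chain $(\omega_f(t))_{t\ge0}$ indicating whether $f$ is open.
\item[(2)] For every ordered pair $(x,y)$ of neighbours, a Poisson process of rate $\lambda$, whose points are the \emph{arrows} from $x$ to $y$.
\item[(3)] For every vertex, a Poisson process of rate one, whose points are its \emph{recovery marks}.
\end{enumerate}
The \emph{data} of an edge are its chain and its two arrow processes. The data of a vertex are its recovery marks. An arrow that occurs while its edge is open is a \emph{transmission}. An \emph{infection path} moves forward in time, avoids recovery marks, and changes vertex only along transmissions. A vertex is infected at time $t$ exactly if an infection path leads to it from a vertex infected at time zero.

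We compute expected numbers of tuples of transmissions by the Mecke formula. Each arrow contributes a density $\lambda$, and we integrate the probability of the remaining conditions. In particular, fix $j$ edges and a time interval of length $T$. The expected number of sets of $j+k$ transmissions in this interval, lying on these edges and using each of them, is at most
\begin{equation}\label{crude}
C_{j,k}\,(\lambda pT)^j(\lambda T)^k,
\end{equation}
because each of the $j$ edges has to be open at the time of its first chosen arrow.

\section{Proof of Theorem 1(a): Survival}

We may assume $\eta\le1$. Fix an even integer $h\ge4/\eta$ and put
$$\lambda=\frac1\mu+\frac{\sigma+\eta}{\mu^2},\qquad T=(\log\mu)^2.$$
In this section constants depend only on $\eta$, and $\mu$ is large. Asymptotic statements refer to $\mu\to\infty$ and are uniform in $p$, $v$ and $\Delta$. We often use $\mu\le\Delta$ and
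\begin{equation}\label{mf}
(\Delta-1)\lambda p=1+\frac{(1-p)g(v)+\eta}{\mu}+O(\mu^{-2}).
\end{equation}
We first find a supercritical branching process inside the infection on a tree. We then map it into the lattice and show that overlaps can be neglected.

\subsection{Routes on the tree}

Let $\T$ be the rooted tree in which every vertex has $\Delta-1$ children. Let $x_0,\dots,x_h$ be a path descending from the root. A \emph{direct route} to $x_h$ consists of transmissions from $x_{i-1}$ to $x_i$ at times $0=t_0<t_1<\dots<t_h$, such that $x_{i}$ has no recovery mark in $(t_i,t_{i+1})$ for $0\le i<h$.

A \emph{route with a detour} is defined in the same way, except that for one index $i\in\{1,\dots,h-2\}$ the condition on $x_i$ is replaced by the following. There are a child $y\ne x_{i+1}$ of $x_i$ and times $t_i<s<s'<t_{i+1}$ such that
\begin{itemize}
\item there are transmissions from $x_i$ to $y$ at time $s$ and from $y$ to $x_i$ at time $s'$;
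\item $y$ has no recovery mark in $(s,s')$;
\item $x_i$ has a recovery mark in $(s,s')$, and none in $(t_i,s)\cup(s',t_{i+1})$.
\end{itemize}
These two transmissions are part of the route. Every route is an infection path. We say that $x_h$ is \emph{reached} if there is a route to it with $t_h\le T$. Let $m$ be the expected number of reached vertices at depth $h$.

\begin{lemma}\label{mean}
We have $1+1/\mu\le m\le1+C/\mu$.
\end{lemma}

\noindent\emph{Proof.} Let $Z$ count the routes to a fixed $x_h$ with $t_h\le T$. Without the time restriction, the expected number of direct routes is $(\lambda p)^h$. A detour with given $i$ and $y$ multiplies this by $\lambda p\cdot\lambda a$. There are $(h-2)(\Delta-2)$ choices of $(i,y)$, and $(\Delta-2)\lambda p=1+O(1/\mu)$.

The integrands are bounded by products of at most $h+2$ standard exponential densities in the durations of the steps. Hence the restriction $t_h\le T$ causes a relative error $O(\mu^{-2})$, and
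$$\E Z=(\lambda p)^h\big(1+(h-2)\lambda a+O(\mu^{-2})\big).$$
With~\eqref{mf}, this gives the upper bound.

For the lower bound we use $\P(Z\ge1)\ge\E Z-\E\binom Z2$. Two distinct routes together use the $h$ edges leading to $x_h$ and $j\le2$ side edges. Let $k\ge1$ be the number of transmissions they use minus the number of edges they use. There are at most $C\Delta^j$ choices of the side edges, and each set of transmissions arises from boundedly many pairs. By~\eqref{crude}, the pairs with $k\ge2$ contribute at most $(\lambda p)^h\lambda^2T^C$.

A side edge carries at least two transmissions, so $k=1$ leaves two possibilities. In the first, one route has a detour and the other is the direct route with the same times $t_1,\dots,t_h$. This is impossible, because of the recovery mark required at $x_i$.

In the second, both routes are direct and they differ in a single time $t_i$, say by $u$. If $i<h$, both $x_{i-1}$ and $x_i$ must be free of recovery marks between the two versions of $t_i$. These pairs contribute at most
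$$(\lambda p)^h\lambda\int_0^\infty e^{-2u}\gamma(u)\,du=(\lambda p)^h\lambda b$$
for each such $i$. For $i=h$ only $x_{h-1}$ is constrained, and the contribution is at most $(\lambda p)^h\lambda$.

Altogether, using~\eqref{ab},
\begin{align*}
\P(Z\ge1)&\ge(\lambda p)^h\big(1+\lambda[(h-2)a-(h-1)b-1-o(1)]\big)\\
&\ge(\lambda p)^h\Big(1-\frac{h(1-p)g(v)+2}\mu\Big).
\end{align*}
Multiplying by $(\Delta-1)^h$ and using~\eqref{mf} gives $m\ge1+(h\eta-2)/\mu-O(\mu^{-2})$. As $h\eta\ge4$, the lemma follows.\hfill$\square$

\subsection{A branching process of cells}

A \emph{cell} has a root $y\in\T$ and a starting time $t$. Its \emph{offspring} are the vertices $h$ levels below $y$ that are reached, in the above sense, from $y$ at time $t$. Each offspring is the root of a new cell, whose starting time is the earliest end of a route to it.

The \emph{body} of the cell consists of the vertices between $0$ and $h-1$ levels below $y$ for which every edge on the path from $y$ carries a downward transmission during $[t,t+T]$. A route to an offspring lies in the body, apart from its last vertex. Body and offspring are determined by the data of the body vertices and of the edges to their children.

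Different cells use disjoint data, and the starting time of a cell is determined by its ancestors. By stationarity, the cells descending from a first one at the root of $\T$ form a Galton--Watson process with mean $m>1$. So with positive probability infinitely many vertices become infected. On a graph of bounded degree only finitely many are infected in finite time, and therefore the infection survives. This proves~(a) for regular trees.

For the lattice we stop the process after
$$N=\lceil7\mu\log\mu\rceil\ \text{ generations, that is, at depth }\ n=hN.$$
We call the roots of generation $N$ \emph{tips}, and the path from the root of $\T$ to a tip its \emph{spine}. Let $\F$ be the finite tree formed by the tips and the bodies of all cells of generations $0,\dots,N-1$.

\begin{lemma}\label{size}
The expected number of tips is at least $\mu^6$. There is an integer $K=K(\eta)$ such that $\E|\F|^2\le\mu^K$, and such that the probability that some vertex has more than $T^2$ children in $\F$ is at most $\mu^Ke^{-T^2}$.
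\end{lemma}

\noindent\emph{Proof.} By Lemma~\ref{mean}, $\mu^6\le m^N\le\mu^C$. Given that a vertex lies in a body, its number of children in $\F$ is dominated by a binomial variable of mean $(\Delta-1)\lambda pT\le2T$. Hence the size of a body and the number of offspring have second moments at most $T^C$.

The number of cells in generation $j$ then has second moment at most $m^{2j}(1+jT^C)$, and Minkowski's inequality gives $\E|\F|^2\le\mu^K$. The binomial variable exceeds $T^2$ with probability at most $e^{-T^2}$, so the last claim follows by a union bound.\hfill$\square$

\subsection{Placing the tree in the lattice}

A \emph{placement} at $x\in\Z^d$ is a random map $\varphi\colon\T\to\Z^d$, independent of the data on $\T$, that sends the root to $x$. The children of each vertex are mapped by an independent uniform bijection to the $2d-1$ neighbours of its image other than the image of its parent. At the root, one fixed neighbour of $x$ is omitted instead.

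Let $\pi\colon\Z^d\to\Z^2$ be the linear map sending the $i$th unit vector to $(1,1)$ if $i\le d/2$, and to $(1,-1)$ otherwise. An edge of $\T$ is mapped to a unit step, and the image of that step under $\pi$ is the \emph{type} of the edge. Each of the four types contains $d/2+O(1)$ steps.

\begin{lemma}\label{apart}
Place several copies of $\T$ independently, and let $y,y'$ be two vertices. Let $P$ be the path joining them or, if they lie in different copies, the union of their paths to the roots. If $P$ has at least $j$ edges, then
$$\P\big(|\varphi(y)-\varphi(y')|_1\le r\big)\le C_{j,r}\,d^{-(j-r)/2}.$$
The bound also holds conditionally on the types along any one finite path descending from a root.
\end{lemma}

\noindent\emph{Proof.} Consider the union of the given path and the paths from $y$ and $y'$ to the roots. It has degrees at most four. Its steps are uniformly distributed over all assignments in which edges sharing a vertex lead to different neighbours, and the omitted neighbours are avoided.

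Condition on all its types, and on all its steps except for $j$ steps on $P$. Choosing these one after another shows that there are at least $(d/4)^j$ admissible completions. They are equally likely.

The event requires a sum of $j$ signed unit vectors to lie within distance $r$ of a prescribed vector. We may assume that this vector has at most $j+r$ nonzero coordinates. At most $r$ of the other coordinates can be used exactly once, so at most $(j+r)/2$ of them are used at all. This leaves at most $C_{j,r}d^{(j+r)/2}$ favourable completions.\hfill$\square$

\medskip
Let $L=2\lfloor\sqrt n/2\rfloor$, and suppose that $\pi(x)\in[1,L]^2$ has odd coordinates. Let $x_0,\dots,x_n$ be a path descending from the root, and let $z_i=\pi(\varphi(x_i))$. We say that the path \emph{leads east} if
$$z_1,\dots,z_{n-2}\in[2,L-1]^2,\qquad z_{n-1}\in\{L\}\times[2,L-1],\qquad z_n\in\{L+1\}\times[1,L].$$
Leading \emph{north} is defined by exchanging the two coordinates. Both events depend only on the types along the path.

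\begin{lemma}\label{cross}
A fixed path of length $n$ leads east with probability at least $\mu^{-4}$. The same holds for north.
\end{lemma}

\noindent\emph{Proof.} Suppose first that the types are independent and uniform. Then the coordinates of $z_i$ are independent simple random walks. We use a standard consequence of the eigenfunction expansion for the killed walk, see~\cite[Section XIV.5]{Fe}. Take an interval of $\ell$ points, with $\ell$ large, and $\ell^2\le k\le2\ell^2$. Then the walk goes from any point of the interval to any point of the right parity in $k$ steps, without leaving the interval, with probability at least $c\ell^{-3}$.

We apply this to $[2,L-1]$, prescribing the first step and the last one or two steps. The parity is right because $n$ and $L$ are even. The event thus has probability at least $cL^{-6}\ge cn^{-3}$.

The true types form a Markov chain with transition probabilities $\frac14+O(1/d)$. Its likelihood ratio with respect to independent uniform types is $\prod_{i\le n}(1+\epsilon_i)$. Here $|\epsilon_i|\le C/d$, and the $\epsilon_i$ are martingale differences under the uniform law. Since $n/d^2\to0$, Azuma's inequality shows that the ratio is at least $1/e$ outside an event of uniform probability at most $e^{-cd^2/n}\le e^{-c\mu/\log\mu}$. The true probability is therefore at least $cn^{-3}\ge\mu^{-4}$.\hfill$\square$

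\subsection{Spreading between boxes}

For integers $i,j\ge0$ define the \emph{box}
$$B_{i,j}=\pi^{-1}\big((iL,jL)+[1,L]^2\big).$$
It \emph{owns} its vertices, the edges inside it, and the edges joining it to $B_{i+1,j}$ or $B_{i,j+1}$. No vertex or edge has two owners. With $K$ from Lemma~\ref{size}, put
$$J=3K+1,\qquad n_0=\lceil\mu^K\rceil.$$
A \emph{seeding} of a box consists of $n_0$ of its vertices, each equipped with a time. We require that their images under $\pi$ have odd coordinates, and that their mutual $\ell^1$-distances are at least $2J$.

\begin{lemma}\label{box}
Fix a seeding of $B_{i,j}$. The data owned by this box can be constructed, using auxiliary randomness, so that the following holds with probability $1-o(1)$, uniformly in the seeding. There are seedings of $B_{i+1,j}$ and $B_{i,j+1}$, all of whose space-time points are joined to the given seeding by infection paths that use only data owned by $B_{i,j}$.
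\end{lemma}

\noindent\emph{Proof.} We may take $i=j=0$. For every seed take an independent copy of $\T$ with its data, start the process of cells at the time of the seed, and place the copy at the seed. Let $\F^*$ be the union of the $n_0$ trees $\F$. By Lemma~\ref{size}, $\E|\F^*|^2\le4\mu^{3K}$.

\medskip\noindent\emph{Transferring the data.} Reveal the placements first. Then visit the body vertices one at a time, taking cells in order of generation and the vertices of a cell in order of depth.

Suppose that $y$ is being visited, and that $\varphi(y)$ lies in the box and is not yet occupied. Then $y$ occupies $\varphi(y)$ and gives its recovery marks to this vertex. Moreover, for every child $y'$ of $y$, we copy the data of $\{y,y'\}$ to $\{\varphi(y),\varphi(y')\}$, provided the box owns this edge and the edge has no data yet. Only after this decision, whether or not anything was copied, do we inspect the data of $y$ and of the edges to its children.

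At the end we fill in all missing data independently. Every copied object was still uninspected when its destination was chosen. Hence the data of the box have the correct law.

Call a tip \emph{clean} if no vertex on its spine, and no child in $\F^*$ of such a vertex, has the same image as another vertex of $\F^*$. Suppose that a clean tip leads east or north, and concatenate the routes along its spine. Detours start only at depths between $1$ and $n-2$, so the image of this path stays in the box until its last step. That step uses an edge owned by the box.

Cleanness ensures that all the data used by the path were copied. Indeed, a lattice edge can receive data only from an occupant of one of its endpoints. The image is therefore an infection path from a seed to the neighbouring box. As $n$ and $L$ are even, its endpoint has the parity required of a seed.

\medskip\noindent\emph{Distant vertices.} Call two vertices of $\F^*$ \emph{distant} if they lie in different trees or at tree distance at least $4J$. We claim that, with probability $1-o(1)$,
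\begin{enumerate}
\item[(i)] no vertex has more than $T^2$ children in $\F^*$;
\item[(ii)] distant vertices have different images;
\item[(iii)] distant tips have images at distance at least $2J$.
\end{enumerate}
Item~(i) follows from Lemma~\ref{size}. For the other two, condition on $\F^*$, which is independent of the placements.

Vertices in different trees can have the same image only if their depths add up to at least $2J$. So Lemma~\ref{apart}, with $j=2J$ and $r=0$, bounds the probability that a given pair violates~(ii) by $Cd^{-J}$. With $j=4J$ and $r=2J$ it gives the same bound for~(iii). A union bound leaves $C\mu^{3K}d^{-J}=o(1)$.

\medskip\noindent\emph{Nearby vertices.} Let $X$ be the number of tips that lead east. By Lemmas~\ref{size} and~\ref{cross}, $\E X\ge n_0\mu^2$. The trees are independent, so $\operatorname{Var}X\le n_0\mu^K$. Hence $X\ge\frac12\E X$ with probability $1-o(1)$.

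Fix a realisation of $\F^*$ satisfying~(i), and fix a tip. Consider the pairs $y\neq y'$ that are not distant and in which $y$ lies on the spine of this tip or is a child of a spine vertex. There are at most $nT^C$ such pairs. A pair at tree distance at most three has different images, because $\Z^d$ has no cycle of length less than four. Every other pair has equal images with probability at most $Cd^{-2}$, even given the types along the spine. This is Lemma~\ref{apart} with $j=4$ and $r=0$.

Consequently, the expected number of tips that lead east and are not clean, counted on the event that (i) and~(ii) hold, is at most
$$nT^Cd^{-2}\,\E X=o(\E X).$$
By Markov's inequality, with probability $1-o(1)$ at least $n_0\mu^2/4$ clean tips lead east.

By (i) and~(iii), the image of a tip is at distance less than $2J$ from the images of at most $T^C$ other tips. A greedy selection now yields $n_0$ clean tips whose images, with their times, form a seeding of the eastern box. The northern box is treated in the same way.\hfill$\square$

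\medskip
To finish the proof of~(a), infect the vertices of a seeding of $B_{0,0}$ at time zero. Explore the boxes in order of increasing $i+j$. If a box has received a seeding, choose one such seeding and apply Lemma~\ref{box} with fresh randomness. All other data are sampled independently. This produces a graphical representation with the correct law.

Given everything explored earlier, a seeded box seeds both of its successors with probability $1-o(1)$. The seeded boxes therefore dominate the cluster of the origin in oriented site percolation on $\Z^2$ with parameter $1-o(1)$. For large $\mu$ this cluster is infinite with positive probability~\cite{Du}, and then the infection is present at all times.

The infection started from a finite set is the union of the infections started from its points. Hence it also survives from a single vertex, which proves Theorem~\ref{main}(a).

\section{Proof of Theorem 1(b): Extinction}

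We follow one chain of infections and inspect an edge only when the chain uses it. Edges not yet inspected act at their mean-field rate, and what we know about inspected edges fades at rate $v$. A score will show that the total weight of long chains decays geometrically.

Put $B=8(1+1/v)$. Let $C_0$ be a large absolute constant, assume $\mu\ge C_0B$, and set
$$\lambda=\frac1\mu+\frac\sigma{\mu^2}-\frac{C_0B}{\mu^3}.$$
It suffices to prove extinction at this rate. In this section implied constants are absolute and do not depend on $C_0$.

\subsection{Infection chains}

Start from one infected vertex $x_0$ at time $t_0=0$. A \emph{chain} of length $n$ is a sequence $(x_i,t_i)_{0\le i\le n}$ in which the healthy vertex $x_i$ is infected at time $t_i$ by $x_{i-1}$, during the period of infection of $x_{i-1}$ that began at $t_{i-1}$. Every period of infection is finite and causes finitely many infections. So survival requires chains of every length.

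Step $i$ of a chain satisfies the following conditions, which concern only the time interval $(t_{i-1},t_i]$.
\begin{enumerate}
\item[(1)] There is a transmission from $x_{i-1}$ to $x_i$ at time $t_i$, and $x_{i-1}$ has no recovery mark in the interval.
\item[(2)] If $i\ge2$ and $x_i=x_{i-2}$, then $x_i$ has a recovery mark in the interval.
\item[(3)] If $i\ge2$ and $x_i\ne x_{i-2}$, then every earlier transmission from $x_{i-1}$ to $x_i$ in the interval is followed by a recovery mark at $x_i$ before time $t_i$.
\end{enumerate}
Conditions (2) and~(3) hold because $x_i$ is healthy just before $t_i$. We bound the number of chains by the number of sequences satisfying (1)--(3).

\subsection{Mean-field weights with memory}

The \emph{state} of a sequence after step $i\ge1$ consists of its current vertex $x=x_i$, its last edge $f^*=\{x_{i-1},x_i\}$, and a number $r_f$ for every edge $f\ne f^*$. We set $r_f=e^{-v(t_i-s)}$ if the sequence last used $f$ at time $s$, and $r_f=0$ if it has never used $f$. Define
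$$q(u)=p\Big(1-\lambda\int_0^u e^{-s}\gamma(s)\,ds+\lambda^2\Big).$$
To a further step of duration $u$ along an edge $f\ni x$ we assign the weight
$$w_f(u)=\begin{cases}
\lambda e^{-u}(1-e^{-u})\gamma(u)&\text{if }f=f^*,\\[1mm]
\lambda e^{-u}\min\{1,\,q(u)+r_f\}&\text{if }f\ne f^*.
\end{cases}$$
The first step has weight $\lambda pe^{-u}$.

\begin{proposition}\label{weights}
The expected number of chains of length $n$ is at most the product of the weights of the $n$ steps, summed over the vertices $x_1,\dots,x_n$ and integrated over the durations.
\end{proposition}

\noindent\emph{Proof.} Apply the Mecke formula to the $n$ arrows, and condition on the requirements of the successive steps. Arrows and recovery marks in different intervals are independent. The earlier steps involve the state of an edge $f$ only up to the time of its last use, when it was open.

By the Markov property, $f^*$ is therefore open at the start of the next step. Any other edge $f$ is then open with probability $p+(1-p)r_f$. Equivalently, it starts in equilibrium with probability $1-r_f$, and starts open with probability $r_f$.

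Condition~(1) contributes the factor $\lambda e^{-u}$ and requires the edge to be open at the end of the step. For $f=f^*$, this requirement and condition~(2) contribute $\gamma(u)(1-e^{-u})$.

For $f\ne f^*$ it remains to check that, starting in equilibrium, the probability that $f$ is open at time $u$ and that~(3) holds is at most $q(u)$. Let $Y$ be the time from the last recovery mark of the target until $u$, with $Y=u$ if there is no mark in $(0,u)$. Condition~(3) says that there is no transmission to the target along $f$ during $(u-Y,u)$.

Condition on $\omega_f(u)=1$, an event of probability $p$. By reversibility, $f$ is then open at time $u-s$ with probability $\gamma(s)$. Using $e^{-y}\le1-y+y^2/2$ and $\E Y^2\le2$, we see that~(3) has conditional probability
$$\E\Big[\exp\Big(-\lambda\int_0^Y\omega_f(u-s)\,ds\Big)\,\Big|\,\omega_f(u)=1\Big]\le1-\lambda\int_0^ue^{-s}\gamma(s)\,ds+\lambda^2,$$
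as required.\hfill$\square$

\subsection{Study of the weighted chains}

Let
$$Q(u)=(\Delta-1)\lambda q(u)+\lambda(1-e^{-u})\gamma(u),\qquad M=\int_0^\infty e^{-u}Q(u)\,du.$$
The number $M$ bounds the total weight of a step when all $r_f$ vanish. Our choice of $\lambda$ gives $\lambda=1/\mu+O(\mu^{-2})$ and
$$(\Delta-1)\lambda p=1+\frac{(1-p)g(v)}\mu-\frac{C_0B}{\mu^2}+O(\mu^{-2}).$$
By~\eqref{ab}, the terms of order $1/\mu$ cancel in
$$M=(\Delta-1)\lambda p\,(1-\lambda b+\lambda^2)+\lambda a=1-\frac{C_0B}{\mu^2}+O(\mu^{-2}).$$
If $C_0$ is large enough, it follows that $Q(u)\ge\frac12$ for all $u$, and that
\begin{equation}\label{rho}
\rho:=e^{B\lambda^2}\max\{M,\tfrac12\}<1.
\end{equation}

It remains to control the memory. For any vertex $y$, put
$$\alpha_y=\sum_{f\ni y,\,f\ne f^*}r_f,\qquad\text{and let}\qquad z=B\lambda^2\sum_{f\ne f^*}r_f.$$
We give a state with current vertex $x$ the score
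$$\Phi=(1+2\lambda\alpha_x)\,e^{z}\ \ge1.$$
A remembered edge at the current vertex can be used immediately, and it is charged an amount of order $\lambda$. Any other remembered edge has to be reached first, and it is charged only an amount of order $\lambda^2$.

\begin{lemma}\label{score}
In every state, the score $\Phi'$ after the next step satisfies
$$\sum_{f\ni x}\int_0^\infty w_f(u)\,\Phi'\,du\le\rho\,\Phi.$$
\end{lemma}

\noindent\emph{Proof.} Consider a step of duration $u$ along $f=\{x,y\}$. All old memories are multiplied by $e^{-vu}$, and at most one edge, namely $f^*$, is added to the sum defining $z$. As $G$ is simple, $f^*$ contains $y$ only if $f=f^*$, in which case it is still the last edge. Hence
$$\Phi'\le(1+2\lambda\alpha_y)\,e^{z+B\lambda^2}\,\psi(u),\qquad\text{where }\ \psi(u)=e^{-z(1-e^{-vu})}.$$
We also have
$$\sum_{f\ni x}w_f(u)\le e^{-u}\big(Q(u)+\lambda\alpha_x\big),\qquad w_f(u)\le\lambda e^{-u},\qquad\sum_{y}\alpha_y=\frac{2z}{B\lambda^2}.$$
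Write $I=\int_0^\infty e^{-u}\psi(u)\,du$. Since $Q\ge\frac12$ and $\psi\le1$, the left-hand side in the lemma is at most
\begin{align*}
&e^{z+B\lambda^2}\int_0^\infty e^{-u}\psi(u)\Big(Q(u)+\lambda\alpha_x+\frac{4z}B\Big)du\\
&\qquad\le e^{z+B\lambda^2}\Big(M-\frac{1-I}2+\lambda\alpha_x+\frac{4zI}B\Big).
\end{align*}
The functions $e^{-vu}$ and $\psi(u)$ are both nonincreasing, so they are nonnegatively correlated under the exponential law. Integration by parts therefore gives
$$1-I=zv\int_0^\infty e^{-u}e^{-vu}\psi(u)\,du\ge\frac{v}{1+v}\,zI=\frac{8zI}B.$$
Thus the two terms involving $I$ have a nonpositive sum. What remains is $e^{z+B\lambda^2}(M+\lambda\alpha_x)$, which is at most $\rho\Phi$ by~\eqref{rho}.\hfill$\square$

\medskip
The first step has total weight at most $\lambda\mu\le2$ and leads to a state of score one. By Proposition~\ref{weights}, Lemma~\ref{score} and $\Phi\ge1$, the expected number of chains of length $n$ is at most $2\rho^{n-1}$. The total number of infections therefore has finite expectation, and the infection dies out almost surely. This proves Theorem~\ref{main}(b) with $C=8C_0$.

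\end{document}
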